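\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fB}{\mathfrak B}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\uHom}{\underline{\rm Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
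\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Perf}{Perf}

\begin{document}

\title[Global Darboux charts on moduli of sheaves]{Global Darboux charts on moduli of sheaves\\ -- An obstruction from the Killing form --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every projective Calabi--Yau fourfold is shown to carry a moduli space of stable sheaves which, together with its self-dual obstruction theory, is not the zero locus of an isotropic section of an orthogonal bundle on a smooth scheme. When $\chi(\cO)\neq0$, the same is proved for Hilbert schemes of $n$ points, for all $n$ outside a set of density zero. In every even dimension $\geq4$, derived Hilbert schemes of $n\geq2$ points are shown to have no strict dg models and no Lagrangian fibrations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

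The purpose of this paper is to decide whether moduli spaces of stable sheaves on a projective Calabi--Yau fourfold $Y$ have global Darboux charts. By a \emph{Darboux chart} we mean a smooth scheme $U$, an orthogonal bundle $(E,q)$ on $U$ and a section $s$ with $q(s,s)=0$. The zero scheme $Z(s)$ carries the self-dual obstruction theory
\begin{equation}\label{Standard}
\big[\,T_U\xrightarrow{\ ds\ }E\xrightarrow{\ ds^*\ }\Omega_U\,\big]\big|_{Z(s)},
\end{equation}
and it is the truncation of a $(-2)$-shifted symplectic derived scheme.

By \cite{PTVV}, \cite{BBJ}, \cite{BG} a moduli space $M$ of stable sheaves on $Y$ has this form locally. Both constructions of its virtual cycle, \cite{BJ} and \cite{OT1}, rest on this fact. The global question has two versions:
\begin{enumerate}
\item\label{QDerived} Is the derived moduli space, with its shifted symplectic form, given by a single chart?
\item\label{QClassical} Is at least the classical scheme $M$, with its self-dual obstruction theory, given by a single chart?\footnote{The obstruction theory has to be part of the question. Any quasi-projective scheme is the zero locus of a section of some bundle $G$ on a smooth scheme, and this section is isotropic in $G\oplus G^\vee$.}
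\end{enumerate}

Several positive results are known. The scheme $\Hilb^n(\C^4)$ has a global chart \cite{KR}. For projective $M$, Oh and Thomas construct a global self-dual three-term complex in \cite{OT1}. In \cite{OT2} they approximate a global chart by one that is holomorphic only to first order along $M$. Lagrangian distributions exist globally in the $C^\infty$-setting \cite{BKSY}. The introductions of \cite{OT1}, \cite{OT2} say that global holomorphic charts do not exist in general, but we know of no proof or example in the literature. We answer both questions in the negative.

\begin{thm} (Thm.\@ \ref{Bundles}) Every projective Calabi--Yau fourfold $Y$ carries a moduli space of stable sheaves whose obstruction theory is not given by any global Darboux chart. If $H^i(Y,\cO_Y)=0$ for $0<i<4$, this happens on a smooth projective connected component of the moduli space.\end{thm}

\begin{thm} (Thm.\@ \ref{Points}) Let $Y$ be a projective Calabi--Yau fourfold with $\chi(\cO_Y)\neq0$. The obstruction theory of $\Hilb^n(Y)$ is not given by any global Darboux chart, if
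\[ n=\tbinom{k+3}{4}+j,\qquad k\geq 3,\qquad 1\leq j\leq\tbinom{k+3}{3}-12. \]\end{thm}

These values are $16,\dots,23,\ 36,\dots,58,\ 71,\dots,114$ and so on. The gaps have length $12$, so the set has density one. We do not decide question (\ref{QClassical}) for the remaining $n$.

\smallskip

For question (\ref{QDerived}) we obtain more. A Darboux chart is a special case of a \emph{strict model}, i.e.\@ a dg manifold in the sense of \cite{CFK} on which the shifted symplectic form is non-degenerate on the nose (Def.\@ \ref{DefStrict}).

\begin{thm} (Thm.\@ \ref{Derived}) Let $Y$ be a projective Calabi--Yau variety of even dimension $d\geq4$. For $n\geq2$ the derived Hilbert scheme of $n$ points on $Y$ has no strict model and no Lagrangian fibration. If the Euler characteristic of $Y$ is not $0$, this is true also for $n=1$.\end{thm}

The obstruction comes from the Lie algebra $\g=\T_X[-1]$ of a shifted symplectic derived scheme $X$. The symplectic form turns the Killing form of $\g$ into an endomorphism $K$. On a hyperk\"ahler manifold the traces of powers of $K$ are among the classes of Rozansky and Witten \cite{RW}, as interpreted in \cite{Kap}, \cite{RoW}. We prove the following analogue of Bott's vanishing theorem for foliations \cite{Bott}.

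\begin{thm} (Prop.\@ \ref{StrictBase}, Thm.\@ \ref{Vanishing}) If $X$ has a strict model or a Lagrangian fibration, then $K^2=0$ and $\Tr K=0$ on every quasi-projective scheme mapping to $X$.\end{thm}

On a moduli space of sheaves we compute $K$ in terms of the Hochschild cohomology of $Y$ (Thm.\@ \ref{Killing}). The tool is the Cardy condition of \cite{CW}, \cite{Shk}, which we prove in the relative form that we need. This settles question (\ref{QDerived}).

Question (\ref{QClassical}) is harder. A chart for $M$ may induce a different derived structure, and then we have two different brackets on the same complex. We show that they agree on elements of degree $1$. We then follow a family of stable sheaves to a locus of high codimension where the sheaves break into direct sums. The chart does not reach this locus, but its bracket does, by the Hartogs principle. There $\Gm$ acts on $\g$, and the part of $K$ with non-zero weights turns out to be the same for both brackets.

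\subsection*{Notation and conventions}

We work over $\C$. Schemes are of finite type, and functors between derived categories are derived. A \textbf{Calabi--Yau variety} is a smooth connected projective variety $Y$ with a trivialized canonical bundle. Its dimension $d$ is even and $\geq4$. We put $S:=H^*(Y,\cO_Y)$, write $\int\colon S\to\C$ for the Serre trace, and let $\eps\in H^d(Y,\cO_Y)$ be the class with $\int\eps=1$. We call $Y$ \textbf{strict}, if $S$ is spanned by $1$ and $\eps$. The topological Euler characteristic is denoted by $e(Y)$.

Perfect complexes form a symmetric monoidal category with duals, and we compute in its homotopy category. A \textbf{map of degree $j$} from $G$ to $G'$ is a morphism $G\to G'[j]$. For even $j$ such maps are composed and tensored without signs. Formulas like $\tau(ab)=\tau(ba)$ stand for equalities of morphisms, with letters permuted by the symmetry of the tensor product. This accounts for all Koszul signs.

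The \textbf{trace} of $P\otimes G\to G$ is the corresponding map $P\to\cO$, and it is denoted by $\Tr$. A perfect symmetric pairing $\omega$ on $G$ has a \textbf{copairing} $C\colon\cO\to G\otimes G$. We write it as $\sum C'\otimes C''$, so that $\sum\omega(a,C')C''=a$.

\section{Strict models}\label{SecStrict}

Let $X$ be a derived stack with perfect cotangent complex, and put $\g_X:=\T_X[-1]$. The \textbf{Atiyah class} $\at_G\colon\g_X\otimes G\to G$ of a perfect complex $G$ is the differential of the classifying morphism $X\to\Perf$ (\cite{STV} App.\@ A). We will use three standard properties, the last two only for Deligne--Mumford $X$.
\begin{enumerate}
\item[(A1)] For $f\colon X'\to X$ we have $\at_{f^*G}=f^*\at_G\circ\,(df\otimes1)$.
\item[(A2)] The Atiyah class is natural in $G$, and it is a derivation of tensor products. For $G$ on $X\times Y$, the Atiyah class of the direct image of $G$ on $X$ is the direct image of the $X$-component of $\at_G$.
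\item[(A3)] The map $[-,-]:=\at_{\g_X}$ is a Lie bracket (\cite{Kap} for smooth $X$, \cite{Hen} in general).
\end{enumerate}
Property (A1) is the chain rule. For (A2) consider the split square zero extension of $X$ by $\LL_X[1]$. The identity of $\LL_X$ defines an automorphism of its projection to $X$, which acts on the pullback of $G$ as $1+\at_G$. Such an action is natural, monoidal and compatible with base change.

Now let $X$ be Deligne--Mumford and $(2-d)$-shifted symplectic. The underlying $2$-form is a perfect symmetric pairing $\omega$ on $\g_X$ of degree $-d$. It is invariant by (A2), so $\omega([a,b],c)$ is totally antisymmetric.

\begin{definition} The \textbf{Killing operator} is the map $K\colon\g_X\to\g_X$ of degree $d$ given by
\[ \omega(Ka,b)=\Tr\big(x\mapsto[a,[b,x]]\big). \]\end{definition}

\begin{definition}\label{DefStrict} A \textbf{dg manifold} (cf.\@ \cite{CFK}) is a smooth scheme $U$ with a sheaf $\cA$ of commutative dg algebras, such that $\cA^0=\cO_U$ and the underlying graded algebra is locally freely generated over $\cO_U$ by finitely many vector bundles in negative degrees. It represents a derived scheme $X$ with a morphism $X\to U$.\footnote{For quasi-projective $U$ see \cite{BKS} Thm.\@ 8. In general one glues the affine charts in the same way.} The dg modules $\Omega_\cA$ of K\"ahler differentials and $T_\cA$ of derivations represent $\LL_X$ and $\T_X$.

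If $X$ is $(2-d)$-shifted symplectic, we call $(U,\cA)$ a \textbf{strict model} when the equivalence $\T_X\simeq\LL_X[2-d]$ is represented by an isomorphism of dg modules $T_\cA\cong\Omega_\cA[2-d]$.\end{definition}

\begin{remark}\label{DarbouxStrict} A Darboux chart $(U,E,q,s)$ defines a strict model with $d=4$. Take the graded Poisson algebra associated to $(E,q)$ in \cite{Roy}, with the degrees negated. Thus $\cA^{-1}=E$, and $\cA^{-2}$ is the sheaf of infinitesimal automorphisms of $(U,E,q)$, an extension of $T_U$ by $\Lambda^2E$. The Poisson bracket is given by $q$ and by the action of these automorphisms. It has degree $2$ and is non-degenerate. The differential $\{s,-\}$ has square $0$ because $q(s,s)=0$.

In an orthonormal frame this is the Darboux form of \cite{BBJ}. The truncation is $Z(s)$, and $\Omega_\cA$ restricts to (\ref{Standard}).\end{remark}

We need only two features of strict models.

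\begin{definition} Let $\pi\colon X\to U$ be a morphism to a derived stack with perfect cotangent complex, and let $\rho\colon\g_X\to\pi^*\g_U$ be its differential. We call $\pi$ an \textbf{involutive base}, if
\begin{enumerate}
\item $(\rho\otimes\rho)C=0$, where $C$ is the copairing of $\omega$,
\item $\g_X$ is a finite iterated extension of pullbacks of perfect complexes on $U$.
\end{enumerate}\end{definition}

\begin{proposition}\label{StrictBase} If $X$ has a strict model or a Lagrangian fibration, then it has an involutive base.\end{proposition}
\begin{proof} Let $(U,\cA)$ be a strict model. Then $(\rho\otimes\rho)C$ is represented by the composite of morphisms of dg modules
\[ \cA\otimes\Omega_U\longrightarrow\Omega_\cA\cong T_\cA[d-2]\longrightarrow\cA\otimes T_U[d-2]. \]
This composite sends $\Omega_U$ into $\cA^{d-2}\otimes T_U=0$, so it vanishes.

For $i\geq0$ consider the dg submodule of $\Omega_\cA$ generated by the de Rham differentials of elements of degree $\geq-i$. These submodules form a finite filtration with quotients $\cA\otimes V_i[i]$. Here $V_0=\Omega_U$, and for $i>0$ $V_i$ is the bundle of indecomposables of $\cA$ in degree $-i$. Dualizing we obtain the second condition.

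A Lagrangian fibration $\pi\colon X\to U$ gives an exact triangle
\[ \pi^*\LL_U[2-d]\longrightarrow\T_X\longrightarrow\pi^*\T_U, \]
whose first arrow is the adjoint of the second with respect to $\omega$. Both conditions follow.\end{proof}

\begin{remark}\label{Additive} We will twice need additivity of a trace along an exact triangle $G_1\to G\to G_2$. Multiplying the connecting morphism by a coordinate $\lambda$ we obtain a family over $\mathbb A^1$. Its fiber is $G$ for $\lambda\neq0$ and $G_1\oplus G_2$ for $\lambda=0$. In both cases the trace takes values in a fixed space of morphisms between perfect complexes on a quasi-projective scheme, and it commutes with base change. Evaluated on the family it is therefore a polynomial in $\lambda$, constant for $\lambda\neq0$. So it has the same value on $G$ and on $G_1\oplus G_2$.\end{remark}

\begin{theorem}\label{Vanishing} Suppose that $X$ has an involutive base. Let $f\colon B\to X$ be a morphism from a quasi-projective scheme, and consider $K$ on $\g:=f^*\g_X$. Then $K^2=0$ and $\Tr K=0$. If $B$ is smooth, and
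\[ N\colon T_B[-1]\otimes T_B[-1]\otimes\g\longrightarrow\g \]
is the square of the Atiyah class of the complex $\g$ on $B$, then also $\Tr(NK)=0$.\end{theorem}
\begin{proof} Put $\mathfrak u:=f^*\pi^*\g_U$. For a perfect complex $G$ on $X$ let $\kappa_G\colon\g\otimes\g\to\cO_B$ be the pullback of the trace of the square of $\at_G$. By Remark \ref{Additive} it is additive in $G$. By (A1) it factors through $\rho\otimes\rho$ when $G$ comes from $U$. Hence the Killing form $\kappa_{\g_X}$ equals $\nu\circ(\rho\otimes\rho)$ for some $\nu\colon\mathfrak u\otimes\mathfrak u\to\cO_B$. Define
\[ \psi\colon\mathfrak u\longrightarrow\g,\qquad\psi(u):=\sum\nu(u,\rho C')\,C''. \]
Then $K=\psi\rho$, and $\rho\psi=0$ because $(\rho\otimes\rho)C=0$. So $K^2=0$ and $\Tr K=\Tr(\rho\psi)=0$. By naturality $N\psi=\psi N_{\mathfrak u}$, where $N_{\mathfrak u}$ is the square of the Atiyah class of $\mathfrak u$. Therefore $\Tr(NK)=\Tr(N_{\mathfrak u}\rho\psi)=0$.\end{proof}

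\section{Killing forms of moduli spaces}\label{SecKilling}

Let $B$ be a quasi-projective scheme, and put $R:=H^*(B,\cO_B)$. For perfect complexes $G,G'$ on $B\times Y$ or on $B\times Y\times Y$, we write $\uHom(G,G')$ for the direct image of $G^\vee\otimes G'$ on $B$. Relative Serre duality provides traces $\tau_G\colon\uHom(G,G)\to\cO_B$, of degree $-d$ or $-2d$ respectively. They are multiplicative on exterior products, and $\tau_G(g'g)=\tau_{G'}(gg')$ is a perfect pairing between $\uHom(G,G')$ and $\uHom(G',G)$.

Let $H:=\Ext^*_{Y\times Y}(\cO_\Delta,\cO_\Delta)$ be the \textbf{Hochschild cohomology} of $Y$, and let $t\colon H\to\C$ be its Serre trace. It is a graded commutative algebra containing $S$, and it is additively isomorphic to $\bigoplus H^i(Y,\Lambda^lT_Y)$ (e.g.\@ \cite{Swan}). So $H$ lives in degrees $0,\dots,2d$, $H^0=\C$, and $\sum(-1)^i\dim H^i=e(Y)$. Since $t$ is supported in degree $2d$, it vanishes on $S$. We extend $t$ linearly to $H_B:=\cO_B\otimes H=\uHom(\cO_{B\times\Delta},\cO_{B\times\Delta})$.

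Fix a perfect complex $\cE$ on $B\times Y$. We put $A:=\uHom(\cE,\cE)$ and $\tau:=\tau_\cE$. Elements of $H$ are endomorphisms of the kernel of the identity functor, so they act on $\cE$. This gives a morphism of algebras $\iota\colon H_B\to A$.

\begin{definition} We define the map $\ch\colon A\to H_B$ of degree $d$ by
\begin{equation}\label{DefCh} t\big(h\ch(a)\big)=\tau\big(\iota(h)a\big). \end{equation}
The \textbf{character} of $\cE$ is $c=c(\cE):=\ch(1)\in(R\otimes H)^d$. Its component in $R^d\otimes H^0$ is denoted by $\eta$.\end{definition}

The commutator and the pairing $\tau(ab)$ define a Killing operator $K$ on $A$. It is given by the following version of the classical formula for $\mathfrak{gl}_r$.

\begin{theorem}\label{Killing} The image of $\iota$ is central, $\ch$ is $H_B$-linear, and
\begin{equation}\label{Cardy} \Tr(x\mapsto axb)=t\big(\ch(a)\ch(b)\big),\qquad Ka=2\,\iota(c)\,a-2\,\iota(\ch a). \end{equation}
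For $k\geq1$ and even $h\in H$, with component $h_0$ in $H^0$, we have
\begin{equation}\label{Traces} \Tr\big(\iota(h)K^k\big)=2^k\Big(t\big(h\,c^{k+2}\big)-e(Y)\,h_0\,\eta^k\Big)\in R. \end{equation}\end{theorem}
\begin{proof} Consider $\cK:=\cE^\vee\boxtimes\cE$ on $B\times Y\times Y$. The K\"unneth formula gives $\uHom(\cK,\cK)=A^{\rm op}\otimes A$ with $\tau_\cK=\tau\otimes\tau$. Adjunction gives an isomorphism $A\cong\uHom(\cK,\cO_{B\times\Delta})$, which we write as $a\mapsto\ev_a$. It satisfies
\[ \ev_a\circ\,(x\otimes y)=\ev_{xay},\qquad h\circ\ev_1=\ev_{\iota(h)}. \]
Since $\ev_a=\ev_1\circ\,(1\otimes a)=\ev_1\circ\,(a\otimes1)$, we obtain $h\circ\ev_a=\ev_{\iota(h)a}=\ev_{a\iota(h)}$. So $\iota$ is central. Linearity of $\ch$ follows from (\ref{DefCh}).

By Serre duality there is a unique map $\co\colon\cO_{B\times\Delta}\to\cK$ of degree $d$ with $t(\ev_a\circ\co)=\tau(a)$. By (\ref{DefCh}) we have $\ch(a)=\ev_a\circ\co$. Write $\co\circ\ev_1=\sum C'\otimes C''$. Cyclicity of Serre traces gives
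\[ \sum\tau(xC')\,\tau(C''y)=\tau_\cK\big(\co\circ\ev_1\circ\,(x\otimes y)\big)=t(\ev_{xy}\circ\co)=\tau(xy), \]
i.e.\@ $\sum C'\otimes C''$ is the copairing of $A$. From $\ch(a)\circ\ev_1=\ev_a\circ\,(\co\circ\ev_1)$ we obtain $\iota(\ch a)=\sum C'aC''$. Hence
\[ \Tr(x\mapsto axb)=\sum\tau(C'aC''b)=\tau\big(\iota(\ch a)\,b\big)=t\big(\ch(a)\ch(b)\big). \]
We apply this to the four terms of $[a,[b,x]]=abx-axb-bxa+xba$. The Killing form becomes
\[ 2\,t\big(c\ch(ab)\big)-2\,t\big(\ch(a)\ch(b)\big)=2\,\tau\big((\iota(c)a-\iota(\ch a))\,b\big), \]
which proves (\ref{Cardy}).

Let $z$ be multiplication by $\iota(c)$, and put $P:=\iota\circ\ch$. By linearity $\ch\circ\,\iota$ is multiplication by $c$, so $zP=Pz=P^2$. Therefore $K^k=2^k(z^k-z^{k-1}P)$. By (\ref{Cardy}) the trace of $\iota(h)z^k$ is $t(hc^{k+2})$. By cyclicity the trace of $\iota(h)z^{k-1}P$ equals the trace of multiplication by $hc^k$ on $H_B$. The components of $hc^k$ in $R\otimes H^{>0}$ act by strictly triangular matrices, so this trace is $e(Y)h_0\eta^k$.\end{proof}

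To use these formulas we need to know some characters. Let $\delta\in S\otimes S$ be the copairing of the form $\int xy$ on $S$.

\begin{proposition}\label{Characters}\begin{enumerate}
\item The character commutes with base change and is additive in exact triangles. Tensoring $\cE$ with a vector bundle from $B$ multiplies $c(\cE)$ by the rank.
\item The character $v\in H^d$ of a constant family $F$ of rank $r$ satisfies $t(v^2)=\chi(F,F)$, and $t(vx)=r\int x$ for $x\in S$.
\item For $B=Y$ and $\cE=\cO_\Delta$ the character is $\delta\in S\otimes S\subseteq R\otimes H$.
\end{enumerate}\end{proposition}
\begin{proof}\begin{enumerate}
\item The character is determined by the traces $t(hc)=\tau(\iota(h))$. These have the stated properties, additivity being Remark \ref{Additive}.
\item By (\ref{Cardy}) $t(v^2)$ is the trace of the identity of $A$. For $x\in S$ we have $\iota(x)=x\cdot{\rm id}_F$, so $t(vx)=r\int x$.
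\item In this case $H^*(B,A)=H$, and $\iota(h)=h$. By transitivity of Serre traces $\int_B\circ\,\tau=t$. So for $x\in R=S$ and $h\in H$ we have $\int_Bx\,t(ch)=\int_Bx\,\tau(h)=t(xh)$. Since the pairing on $H$ is perfect, $\int_Bxc=x\in H$. This says that $c=\delta$.\qedhere
\end{enumerate}\end{proof}

When $R=S^{\otimes n}$, we write $\eps_i\in R$ and $\delta_i\in R\otimes S$ for the copies of $\eps$ and $\delta$ that use the $i$-th factor of $R$. For $i\neq l$ we write $\delta_{il}\in R$ for the copy of $\delta$ in the factors $i$, $l$. Extend $\int$ to an $R$-linear map $R\otimes S\to R$. The defining property of a copairing gives
\begin{equation}\label{Deltas} \textstyle\int\delta_i\delta_l=\delta_{il},\qquad\int\delta_i^2=\Tr({\rm id}_S)\,\eps_i=\chi(\cO_Y)\,\eps_i. \end{equation}

\medskip

Now we turn to moduli. For a line bundle $\Lambda$ let $\Perf(Y)_\Lambda$ be the derived stack of perfect complexes on $Y$ with positive rank and determinant $\Lambda$. Let $X$ be an open substack of it consisting of stable sheaves. For the universal family we have an orthogonal decomposition
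\[ A=\g\oplus(\cO\otimes S) \]
into the traceless part and a central part. The $X$-component of $\at_\cE$ identifies $\g_X$ with $\g$ (\cite{STV}). Under this identification the $(2-d)$-shifted symplectic form of \cite{PTVV} gives the pairing $\tau(ab)$, up to a non-zero constant. By (A2) the bracket is the commutator (cf.\@ \cite{BD}). So the operator $K$ of Theorem \ref{Killing} is the Killing operator of $X$, extended by $0$.

In rank $r$ the stack $X$ is a $\mu_r$-gerbe over the derived moduli scheme. It is thus \'etale over this scheme, and an involutive base for the scheme gives one for $X$. As usual in Donaldson--Thomas theory, the \textbf{derived Hilbert scheme of points} is the open part of $\Perf(Y)_{\cO}$ consisting of ideal sheaves of the given colength.

\begin{theorem}\label{Derived} Let $F$ be a slope stable torsion free sheaf of rank $r$. Suppose that $X\subset\Perf(Y)_{\det F}$ as above contains all subsheaves of $F$ of colength $n$. Then $X$ has no involutive base in each of the following cases:
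\begin{enumerate}
\item $n\geq3$,
\item $F=\cO_Y$ and $n=2$,
\item $F=\cO_Y$, $n=1$ and $e(Y)\neq0$.
\end{enumerate}
In these cases the derived moduli scheme has no strict model and no Lagrangian fibration.\end{theorem}
\begin{proof} Choose a surjection $F\to\cO$ over a dense open subset of $Y$. For distinct points $y_1,\dots,y_n$ of this subset, the kernels of $F\to\cO_{y_1}\oplus\dots\oplus\cO_{y_i}$ define a rational map from $Y^n$ to a product of Quot-schemes. We resolve it by a birational morphism $B\to Y^n$ with $B$ smooth and projective. Then $R=S^{\otimes n}$, and we have flat families $F=\cE_0\supset\cE_1\supset\dots\supset\cE_n=\cE$. The family $\cE$ defines $B\to X$.

Each $\cE_{i-1}/\cE_i$ is flat of length $1$ over $B$, so it is a line bundle on the graph of the $i$-th projection $B\to Y$. By Proposition \ref{Characters}
\[ c=v+D,\qquad D:=-\sum\delta_i\in R\otimes S,\qquad\eta=-\sum\eps_i. \]
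Since $t$ vanishes on $R\otimes S$, and $v^2$ has the top degree in $H$, we obtain
\begin{equation}\label{Powers}\textstyle t(c^{k+2})=\binom{k+2}{2}\chi(F,F)\,\eta^k+(k+2)\,r\int D^{k+1},\qquad t(\eps c^4)=4r\eta^3. \end{equation}
By Theorem \ref{Vanishing} it is enough to show that $K^2\neq0$ or $\Tr K\neq0$.

\smallskip

If $n\geq3$, then $\eta^3\neq0$. By (\ref{Traces}) we have $\Tr(\iota(\eps)K^2)=16r\eta^3$, so $K^2\neq0$.

Let $F=\cO_Y$ and $n=1$. By (\ref{Deltas}) and (\ref{Powers}) $t(c^3)=0$, so $\Tr K=2e(Y)\eps_1$.

Let $F=\cO_Y$ and $n=2$. Now $t(c^3)=6\delta_{12}$, so
\[ \Tr K=12\,\delta_{12}+2e(Y)(\eps_1+\eps_2). \]
If $Y$ is not strict, $\delta_{12}$ has a non-zero component in $S^{>0}\otimes S^{>0}$, and $\Tr K\neq0$. If $Y$ is strict, then $\delta_{12}=-\eta$, $D=\eta-2\eps$ and $\chi(\cO_Y)=2$. We obtain
\[ \Tr K=-2\big(6+e(Y)\big)\eta,\qquad\Tr K^2=-4\big(12+e(Y)\big)\eta^2. \]
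Since $\eta^2=2\eps_1\eps_2\neq0$, these classes cannot both vanish.\end{proof}

\begin{remark} The computation of $K$ is valid also for $d=2$. For $n$ points on a K3 surface it gives $\Tr K=12(n+3)\sum\eps_i$. This agrees with the value $12^n(n+3)^n$ of the Rozansky--Witten invariant of $n$ copies of the theta graph in \cite{Sawon}.\end{remark}

\section{Comparison of obstruction theories}\label{SecClassical}

In this section $d=4$. Let $M$ be an open subscheme of a moduli scheme of stable sheaves with positive rank and fixed determinant. The derived structure gives an obstruction theory $\mathbb E\to\tau_{\geq-1}\LL_M$ with $\mathbb E^\vee=\g[1]$, which is self-dual by Serre duality. For strict $Y$ it is the obstruction theory of \cite{OT1}.

\begin{definition}\label{DefChart} A \textbf{global Darboux chart} for $M$ consists of a Darboux chart $(U,E,q,s)$, an isomorphism $M\cong Z(s)$, and an isomorphism between $\mathbb E$ and (\ref{Standard}) in the derived category of $M$. The latter must commute with the maps to $\tau_{\geq-1}\LL_M$, and identify the pairings up to a non-zero constant.\footnote{We will only use compatibility with the maps to $\Omega_M$. The scheme $U$ need not be quasi-projective or separated.}\end{definition}

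Suppose that $M$ has such a chart, and let $X'$ be the derived scheme from Remark \ref{DarbouxStrict}. Let $f\colon B\to M$ be given by a family $\cE$ over a smooth quasi-projective $B$. The complex $\g$ on $B$ now has two Lie brackets, both preserving $\tau(ab)$. One is the commutator $[-,-]$. The other, $[-,-]'$, is pulled back from $X'$, and Theorem \ref{Vanishing} applies to its Killing operator $K'$. We call a morphism $u\colon P\to\g$ \textbf{classical}, if $[u,-]=[u,-]'$ as morphisms $P\otimes\g\to\g$.

\begin{lemma}\label{DegreeOne} If $P$ is a vector bundle on $B$, every $u\colon P[-1]\to\g$ is classical.\end{lemma}
\begin{proof} The complex $\mathbb E$ lies in non-positive degrees and $h^0(\mathbb E)=\Omega_M$. So $u$ is the same as a homomorphism of sheaves $f^*\Omega_M\to P^\vee$, i.e.\@ an extension $\widetilde f$ of $f$ to the split square zero thickening of $B$ by $P^\vee$. The complex $\widetilde f^*\mathbb E^\vee[-1]$ is a first order deformation of $\g$, and so it has a class $P[-1]\otimes\g\to\g$. This class depends only on $M$, $\mathbb E$ and $\widetilde f$.

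Composing $\widetilde f$ with $M\to X'$ and using the chain rule, we see that the class equals $[u,-]'$. The moduli stack is \'etale over $M$, so $\widetilde f$ also lifts to the derived moduli stack. The same argument shows that the class equals $[u,-]$.\end{proof}

\begin{lemma}\label{Hartogs} Let $\fB$ be the quotient stack of a smooth variety by $\Gm$, and let $B\subset\fB$ be open with complement of codimension $\geq m$. Let $G$ be locally a bounded complex of vector bundles in degrees $\geq-a$. Then $H^0(\fB,G)\to H^0(B,G)$ is injective if $m\geq a+1$, and bijective if $m\geq a+2$.\end{lemma}
\begin{proof} The cohomology of a vector bundle with supports in $\fB\setminus B$ vanishes in degrees $<m$. So that of $G$ vanishes in degrees $<m-a$.\end{proof}

Here are the families that we will use. Let $\cF$ be a flat family of slope stable torsion free sheaves with fixed determinant, parametrized by $Y$ itself. For $j\geq1$ put $\cQ:=\cO_\Delta^{\oplus j}$. We assume that the cohomology sheaves of $\uHom(\cF,\cQ)$ are locally free, and denote the $0$-th one by $V$. A point of $V$ over $y$ is a homomorphism $\sigma\colon F\to Q$, where $F=\cF_y$ and $Q=\cO_y^{\oplus j}$.

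Put $\fB:=[V/\Gm]$, with its tautological line bundle $L$ of weight $1$. Over $\fB$ we have the family $\cE$ defined by the exact triangle
\[ \cE\longrightarrow\cF\overset{\sigma}\longrightarrow\cQ\otimes L, \]
and hence the complexes $A$ and $\g$. The open part $B\subset\fB$ where $\sigma$ is surjective is a smooth quasi-projective variety. Over $B$ the family $\cE$ consists of slope stable sheaves.

Over the zero section $Y\times B\Gm$ we have $\cE=\cF\oplus\cQ\otimes L[-1]$. So there $\g$ splits into parts $\g^{(w)}$ of weights $w=-1,0,1$, which we view as complexes on $Y$. We have
\[ \g^{(1)}=\uHom(\cF,\cQ)[-1],\qquad\g^{(-1)}=\uHom(\cQ,\cF)[1]. \]

Every fiber of $A$ is an iterated extension of $\Ext^*(F,F)$, $\Ext^*(Q,Q)$, $\Ext^*(F,Q)[-1]$ and $\Ext^*(Q,F)[1]$. Since $F$ is torsion free, $\Hom(Q,F)=0$, and dually $\Ext^4(F,Q)=0$. Therefore $\g$ has Tor-amplitude in $[0,4]$ on all of $\fB$.

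\begin{proposition}\label{Wall} Suppose that $\fB\setminus B$ has codimension $\geq10$, and that some open $M$ containing the image of $B$ has a global Darboux chart. Then $[-,-]'$ extends uniquely to $\fB$. Its restriction to the zero section has the following properties.
\begin{enumerate}
\item The natural morphism $V[-1]\to\g^{(1)}$ is classical.
\item Let $Y'\to Y$ be smooth and projective, and let $V'\subseteq V_{Y'}$ be a sub-bundle in which the non-surjective $\sigma$ have codimension $\geq6$. Let $P_0$ be a vector bundle on $Y'$ with a morphism $\varphi\colon P_0[-1]\to\uHom(\cF,\cF)$. Suppose that at every $\sigma\in V'$ the composite
\[ P_0\overset{\varphi}\longrightarrow\Ext^1(F,F)\overset{\sigma}\longrightarrow\Ext^1(F,Q) \]
vanishes. Then the morphism $P_0[-1]\to\g^{(0)}$ on $Y'$ induced by $\varphi$ is classical.
\item If the inclusion of $\g^{(1)}$ is classical, then
\begin{equation}\label{Obstruction} t\Big(c(\cF)\,\delta\,\big(c(\cF)-j\delta\big)\Big)=0\in H^4(Y,\cO_Y). \end{equation}
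\end{enumerate}\end{proposition}
\begin{proof} A bracket is a section of $\g^\vee\otimes\g^\vee\otimes\g$, which lies in degrees $\geq-8$. By Lemma \ref{Hartogs} the bracket $[-,-]'$ extends uniquely, and $\tau([a,b]'c)$ remains totally antisymmetric. Together with the pairing it defines an operator $K'$ on $\fB$.

For a vector bundle $P$ on $\fB$ the complex $P^\vee[1]\otimes\g^\vee\otimes\g$ lies in degrees $\geq-5$. By Lemmas \ref{DegreeOne} and \ref{Hartogs} every morphism $P[-1]\to\g$ on $\fB$ is classical. The same is true on $\fB':=[V'/\Gm]$, for the brackets pulled back from $\fB$.

\begin{enumerate}
\item We apply this observation to the composite
\[ V\otimes L[-1]\longrightarrow\uHom(\cF,\cQ)\otimes L[-1]\longrightarrow\uHom(\cF,\cE)\longrightarrow A\longrightarrow\g, \]
and restrict to the zero section.

\item On $\fB'$ the morphism $\sigma\varphi\colon P_0[-1]\to\uHom(\cF,\cQ)\otimes L$ is zero on the first cohomology sheaves. So it factors through the $0$-th cohomology sheaf $V\otimes L$. A factorization is the class of an extension $0\to V\otimes L\to P\to P_0\to0$. Completing a morphism of exact triangles we obtain $P[-1]\to\uHom(\cF,\cE)$ that lifts $\varphi$. Its composite with $\uHom(\cF,\cE)\to\g$ is classical.

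On the zero section the weight $0$ parts of $P$ and $\uHom(\cF,\cE)$ are $P_0$ and $\uHom(\cF,\cF)$. Therefore the weight $0$ part of the lift is $\varphi$.

\item On the zero section consider the difference $\beta(a,b,c):=\tau([a,b]'c)-\tau([a,b]c)$. It is totally antisymmetric, so by assumption it vanishes when any argument has weight $1$. Three weights from $\{-1,0,1\}$ with sum $0$ are either all $0$ or include $1$. So $\beta$ is supported on $(\g^{(0)})^{\otimes3}$, and $\g^{(-1)}$ is classical too. Hence the two Killing forms agree on $\g^{(\pm1)}\otimes\g^{(\mp1)}$, i.e.\@ $K'=K$ on $\g^{(\pm1)}$.

Let $N$ be the square of the Atiyah class of $\g$ on $\fB$. Then $\Tr(NK')$ is a section of $(\LL_\fB[1])^{\otimes2}[4]$, which lies in degrees $\geq-6$. It vanishes on $B$ by Theorem \ref{Vanishing}, and hence on $\fB$ by Lemma \ref{Hartogs}. We restrict it to $Y\times B\Gm$ using (A1). The shifted tangent complex of this stack has the summand ${\rm Lie}(\Gm)\otimes\cO$, and the Atiyah class along this summand is, up to an overall sign, multiplication by the weight. Therefore
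\[ 0=\sum_ww^2\Tr\big(K'|_{\g^{(w)}}\big)=\Tr\big(K|_{\g^{(1)}}\big)+\Tr\big(K|_{\g^{(-1)}}\big). \]

We compute the right hand side by Theorem \ref{Killing}, applied to the family $\cF\oplus\cQ[-1]$ over $Y$. Let $e_F,e_Q\in A$ be the projectors onto the summands. By (\ref{DefCh}) and Proposition \ref{Characters}
\[ \ch(e_F)=c(\cF),\qquad\ch(e_Q)=-j\delta,\qquad c=c(\cF)-j\delta. \]
The projection onto $\g^{(1)}$ is $x\mapsto e_Qxe_F$. It kills the image of $\iota$, since this image is central. So (\ref{Cardy}) gives
\[ \Tr\big(K|_{\g^{(1)}}\big)=2\Tr\big(x\mapsto\iota(c)e_Q\,x\,e_F\big)=-2j\,t\big(c\,\delta\,c(\cF)\big). \]
Exchanging $e_F$ and $e_Q$ we obtain the same value for $\g^{(-1)}$, and (\ref{Obstruction}) follows.\qedhere
\end{enumerate}\end{proof}

We apply this first to a constant family.

\begin{theorem}\label{Bundles} Let $Y$ be a Calabi--Yau fourfold.
\begin{enumerate}
\item Let $F$ be a slope stable vector bundle of rank $r\geq10$ with
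\[ \chi(F,F)\neq r\,\chi(\cO_Y). \]
Let $M$ be an open subscheme of the moduli scheme containing the kernels of all surjections $F\to\cO_y$, $y\in Y$. Then $M$ has no global Darboux chart.
\item Such bundles $F$ exist on every $Y$.
\item If $Y$ is strict, $F$ can be chosen so that these kernels form a connected component of the moduli scheme, isomorphic to the projective bundle $\mathbb P(F)$.
\end{enumerate}\end{theorem}
\begin{proof}\begin{enumerate}
\item Take the constant family $\cF=F$ and $j=1$. Then $\uHom(\cF,\cQ)=V=F^\vee$, and the complement of $B=\mathbb P(F)$ has codimension $r$. If there were a chart, all of $\g^{(1)}=V[-1]$ would be classical by part (1) of Proposition \ref{Wall}. But by Proposition \ref{Characters} and (\ref{Deltas}) the left hand side of (\ref{Obstruction}) is
\[ t(v^2\delta)-t(v\delta^2)=\big(\chi(F,F)-r\,\chi(\cO_Y)\big)\,\eps\neq0. \]

\item Let $\Lambda$ be a high power of an ample line bundle, and put $m:=h^0(\Lambda)=\chi(\Lambda)$. The kernel $F$ of the evaluation map $\cO_Y^m\to\Lambda$ is slope stable when the power is high enough \cite{Rek}. Its rank is $m-1$. Since $\chi(\Lambda^{-1})=m$ by Serre duality, we have
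\[ \chi(F,F)-r\,\chi(\cO_Y)=\big(\chi(\cO_Y)-2\big)\,m^2-\chi(\cO_Y)\,(m-2). \]
This polynomial in $m$ is not zero, whatever the value of $\chi(\cO_Y)$.

\item Take the same $F$. Since $Y$ is strict, $\Ext^1(F,\cO_Y)=H^3(F)^\vee=0$, and every homomorphism $F\to\Lambda$ extends to $\cO_Y^m$. Such an extension lifts to an endomorphism of $\cO_Y^m$. Hence $\Hom(F,\cO_Y^m)\to\Hom(F,\Lambda)$ is surjective, and $\Ext^1(F,F)=0$.

Let $F'$ be the kernel of a surjection $F\to\cO_y$. The four graded spaces that compute $\Ext^*(F',F')$ have total dimension $2$ in degree $0$ and $r+4$ in degree $1$. As $F'$ is simple, $\dim\Ext^1(F',F')\leq r+3=\dim\mathbb P(F)$. The morphism from $\mathbb P(F)$ to the moduli scheme is injective, because $F'^{\vee\vee}=F$ is simple. So the moduli scheme is smooth of dimension $r+3$ along the image, and $\mathbb P(F)$ maps isomorphically onto a connected component.\qedhere
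\end{enumerate}\end{proof}

In rank $1$ a constant family gives too few surjections, so we let a fat point move together with $y$. Then $\g^{(1)}$ has cohomology in several degrees, and Lemma \ref{DegreeOne} alone is not enough.

\begin{theorem}\label{Points} Let $Y$ be a Calabi--Yau fourfold with $\chi(\cO_Y)\neq0$. If $n=\binom{k+3}{4}+j$ with $k\geq3$ and $1\leq j\leq\binom{k+3}{3}-12$, then $\Hilb^n(Y)$ has no global Darboux chart.\end{theorem}
\begin{proof} Suppose there is a chart. Let $I$ be the ideal of the diagonal, and put $G_i:=I^i/I^{i+1}={\rm Sym}^i\Omega_Y$. We take $\cF:=I^k$. Its fibers $F=\m_y^k$ have colength $n_0:=\binom{k+3}{4}$.

In \'etale coordinates the pair $(\cF,\cQ)$ is constant near the diagonal, so the cohomology sheaves of $\uHom(\cF,\cQ)$ are locally free. We have $V=\mathcal Hom(G_k,\cO^j)$, and the non-surjective $\sigma$ have codimension $\binom{k+3}{3}-j+1\geq13$. So Proposition \ref{Wall} applies, with $B$ mapping to $\Hilb^n(Y)$.

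The Jacobi identity is the vanishing of a section of $(\g^\vee)^{\otimes3}\otimes\g$, which lies in degrees $\geq-12$. By Lemma \ref{Hartogs} it holds for $[-,-]'$ on all of $\fB$. If $u$, $u'$ are classical, then $[u,u']=[u,u']'$, and the two Jacobi identities show that $[u,u']$ is classical as well.

Put $W:=\mathcal Hom(G_k,G_{k-1})$. A point of $W$ defines a homomorphism $\m_y^k\to\cO_Y/\m_y^k$. Composing with the connecting morphism we obtain $\varphi\colon W[-1]\to\uHom(\cF,\cF)$.

\begin{lemma}\label{WClassical} The morphism $W[-1]\to\g^{(0)}$ induced by $\varphi$ is classical.\end{lemma}
\begin{proof} Let $Y'\to Y$ be the bundle of lines $\ell\subset G_{k-1}$, and put $P_0:=\mathcal Hom(G_k,\ell)\subset W_{Y'}$. Let $V'$ consist of those $\sigma$ that vanish on the rank $4$ sub-bundle $G_1\cdot\ell\subset G_k$. The non-surjective $\sigma$ have codimension $\geq9$ in $V'$.

Let $\sigma\in V'$ be surjective, with kernel $J\subset F$. The composite $P_0\to\Ext^1(F,Q)$ is the obstruction to lifting a homomorphism $F\to\ell\subset\cO_Y/F$ to $\cO_Y/J$. If $g\in\m_y^{k-1}$ represents a generator of $\ell$, then $\m_yg\subseteq J$. So $\ell$ lifts to a submodule of $\cO_Y/J$, and the obstruction vanishes. By density the composite vanishes at every $\sigma\in V'$.

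By part (2) of Proposition \ref{Wall} the restriction of $\varphi$ to $P_0$ is classical on $Y'$. The direct image of $\ell^\vee$ on $Y$ is $G_{k-1}^\vee$. So for all perfect complexes $G,G'$ on $Y$ restriction gives an isomorphism
\[ \Hom_Y(W\otimes G,G')\cong\Hom_{Y'}(P_0\otimes G,G'). \]
Hence $\varphi$ is classical on $Y$.\end{proof}

\begin{lemma}\label{Generation} For every $i\geq0$ the Yoneda product $V\otimes W^{\otimes i}\to h^i\big(\uHom(\cF,\cQ)\big)$ is a split surjection of vector bundles.\end{lemma}
\begin{proof} We can assume $j=1$. Choose formal coordinates $x_1,\dots,x_4$ at $y$. The minimal free resolution $(F_\bullet,\partial)$ of $\m^k$ is linear, being an Eagon--Northcott complex. Thus $\partial=\sum x_l\partial_l$ with constant matrices $\partial_l$.

The derivative with respect to $x_l$ is a point of $W$. Differentiating the equations $\partial^2=0$, including the one for $F_1\to F_0\to\C[[x]]$, we see that its class in $\Ext^1(\m^k,\m^k)$ is represented by $\pm\partial_l$. By minimality the maps $\partial_l\colon F_{i+1}\otimes\C\to F_i\otimes\C$ have no common kernel. Dually, their transposes together map onto $\Ext^{i+1}(\m^k,\C)$. This proves surjectivity.

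Our map of bundles is associated, through the torsor of formal coordinate systems, to a map of representations of the group of formal coordinate changes. The dilations act on both representations with the single weight $-k-i$. So the pro-unipotent radical acts trivially, and the action factors through ${\rm GL}_4$. Since ${\rm GL}_4$ is reductive, the surjection splits.\end{proof}

By part (1) of Proposition \ref{Wall} and Lemma \ref{WClassical}, the iterated brackets
\[ V[-1]\otimes(W[-1])^{\otimes i}\longrightarrow\g^{(1)} \]
are classical. Up to sign they are the Yoneda products. Restricting them to the splittings from Lemma \ref{Generation} and summing over $i$, we obtain a classical morphism to $\g^{(1)}$ that is a quasi-isomorphism. So the inclusion of $\g^{(1)}$ is classical, and (\ref{Obstruction}) holds.

On the other hand, $\cO/I^k$ is filtered by vector bundles on the diagonal of total rank $n_0$. By Proposition \ref{Characters} $c(\cF)=v-n_0\delta$, where $v$ is the character of $\cO_Y$. We have $t(v^2\delta)=t(v\delta^2)=\chi(\cO_Y)\eps$ and $t(\delta^3)=0$. So the left hand side of (\ref{Obstruction}) is
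\[ t\big((v-n_0\delta)\,\delta\,(v-n\delta)\big)=(1-n_0-n)\,\chi(\cO_Y)\,\eps\neq0, \]
which is a contradiction.\end{proof}

\end{document}
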